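# Arbitrary Gauge-Field Textures in Momentum Space from Degenerate Bragg Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Momentum-state lattices can carry synthetic magnetic fields with spatial structure, but in two dimensions each Bragg tone drives a whole line of links. This degeneracy excludes even a single flux tube, and lifting it with an irrational beam angle crowds the spectrum as the lattice grows. Here we prove that the existing three-beam geometry can simulate every flux texture when its tones are applied as pulse sequences. On an $N\times N$ lattice, a texture with $k$ smooth pieces per line takes a time $k^{1+\delta}\,\mathrm{polylog}\,N$, for any $\delta>0$. Flux tubes and convex closed domain walls thus cost only a polylogarithmic slowdown. The error bound includes all off-resonant and multiphoton Bragg processes. We also prove that a time of order $k/\ln N$ is necessary for some such textures, at any beam angle and with the same bandwidth. The slowdown is therefore set by the complexity of the texture, up to subpolynomial factors.

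---

Neutral atoms can be made to respond to magnetic fields through laser-assisted tunneling [1] and synthetic dimensions [2]. Interest has since turned to fields that vary from plaquette to plaquette. These have been proposed for optical lattices with local or patterned driving [3] and realized in a qubit array programmed bond by bond [4]. Momentum-state lattices (MSLs) use global beams alone and distinguish links by their Doppler shifts [5]. In one dimension this gives control of every link, which can be refined by Floquet engineering and optimal control [6].

In two dimensions, however, MSLs have had to trade control against size. An irrational beam angle gives each link its own resonance [5], but $N^2$ resonances then share a band of $O(N)$ recoil energies, so the tunneling rate must fall as $1/N$. Agrawal, Paladugu and Gadway kept the spacing fixed by allowing lines of links to be degenerate [7]. Wang *et al.* used such a geometry to observe Harper–Hofstadter dynamics, Hall drift and transport along a straight domain wall [8]. They identify the degeneracy as the remaining limit on programmability.

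Here we remove this limit theoretically, with the beam geometry of Ref. [8] unchanged. The two modulated beams address two different families of lines, and a link is specified by the two lines through it. Commutators of pulses from the two beams can perform arithmetic on these two labels, on all links at once. This gives arbitrary textures, and it gives curved walls with exponentially less slowdown than resolving every link.

Computing with commutators is due to Barrington [9], and its one-qubit form to Refs. [10]. Row–column addressing by products of rectangles was studied for qubit arrays in Ref. [11]. Our lower bound follows the counting idea of Ref. [12]. What is new is the construction of gauge fields from degenerate Bragg transitions, with nearly matching upper and lower bounds on the time.

*Three-beam lattice and main result. —* We set $\hbar=1$ and treat noninteracting atoms. Site $(m,n)\in\mathbb Z^2$ has momentum $k_L[(2m+n)\hat e_x+n\hat e_y]$ and energy $E_R[(2m+n)^2+n^2]$ [8]. An $x$ link runs from its tail $(m,n)$ to its head $(m+1,n)$, and a $y$ link runs from $(m,n)$ to $(m,n+1)$. We label sites, links (by the tail) and plaquettes (by the lower left corner) with

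$$u=2m+n,\qquad v=m+n .$$

These labels determine $(m,n)$. With $\omega=4E_R$, the Bragg resonances are $\nu_e=\omega(u+1)$ for $x$ links and $\nu_e=\omega(v+\tfrac12)$ for $y$ links. In the interaction picture,

$$V(t)=\sum_{e\in x}\chi_x(t)e^{i\nu_et}\sigma_e^++\sum_{e\in y}\chi_y(t)e^{i\nu_et}\sigma_e^++\mathrm{H.c.},\tag{1}$$

where $\sigma_e^+=|\mathrm{head}\rangle\langle\mathrm{tail}|$ and $\chi_{x,y}$ are the programmed waveforms. We make no rotating-wave approximation in Eq. (1). Its natural period is $T_0=2\pi/\omega$.

The target is a Hamiltonian on an $N\times N$ square of sites, $N\ge3$,

$$H=-J\sum_e\big(w_ee^{i\theta_e}\sigma_e^++\mathrm{H.c.}\big)+J\sum_{\mathbf r}\mu_{\mathbf r}|\mathbf r\rangle\langle\mathbf r|,\tag{2}$$

with $0\le w_e\le1$ and $|\mu_{\mathbf r}|\le1$. Its plaquette flux is

$$\phi(u,v)=\theta_x(u,v)+\theta_y(u+2,v+1)-\theta_x(u+1,v+1)-\theta_y(u,v).\tag{3}$$

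Steady resonant tones give $\theta_x=a(u)$ and $\theta_y=b(v)$, so that

$$\phi(u,v)-\phi(u+1,v)-\phi(u,v+1)+\phi(u+1,v+1)=0 \pmod{2\pi}.$$

Suppose the flux differs from a uniform value on a nonempty set away from the boundary. This identity then fails at a member of the set with the largest $u+v$. Steady tones therefore produce neither flux tubes nor closed walls.

Fix a degree $d\ge0$. We say that $H$ has *$k$ pieces* if, along each line $v=\text{const}$ in the square, each of $\phi$, $w_x$, $w_y$ and $\mu$ is a polynomial in $u$ of degree at most $d$ on each of at most $k$ intervals. The intervals and coefficients may change arbitrarily from line to line. With $d=0$:

- A straight wall at any angle has $k\le2$.
- A convex domain of reversed flux has $k\le3$.
- Flux tubes of arbitrary strengths and positions in a uniform background, at most one per line, have $k\le3$.
- Every Hamiltonian (2) has $k\le N$.

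**Theorem 1.** *For every $d$ and $\delta>0$ there is a constant $C$ with the following property. Let $H$ have $k$ pieces and be written in the gauge (7) below. For any $t\ge0$ and $0<\epsilon<1$, there is a drive of duration*

$$T\le C\,T_0\,(\ln N)^C\;k(1+Jt)\left[\frac{k(1+Jt)}{\epsilon}\right]^{\delta}\tag{4}$$

*whose exact propagator $U$ under Eq. (1) satisfies $\|U\psi-e^{-iHt}\psi\|\le\epsilon$ for every normalized state $\psi$ in the square. In each period $T_0$ only one of $\chi_x,\chi_y$ is on. It consists of $O(N)$ resonant tones, with constant amplitudes below $1/T_0$, in a band of width $O(N\omega)$.*

Other gauges differ by site phases, which do not affect populations after a single-site injection. The next three sections prove the theorem.

*Line pulses. —* The links split into four perfect matchings of $\mathbb Z^2$. Two consist of $x$ links, with $u\bmod4\in\{0,1\}$ or $\{2,3\}$. The other two consist of $y$ links, with $v$ even or odd. Call $u$ the *index* of an $x$ link and $v$ the index of a $y$ link. For each link type, the *window* is the smallest interval containing the indices of all links with an end within one step of the square. It has length $O(N)$.

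A *line pulse* is a unitary $e^{-ih}$ with $h=\sum_e(c_e\sigma_e^++\mathrm{H.c.})$, summed over one matching. Here $|c_e|\le\pi/2$, and $c_e$ depends only on the index and vanishes outside the window. This is what a multitone pulse does in the rotating-wave approximation. The Supplementary Material shows that the corrections can be cancelled to any order:

**Lemma.** *For every integer $p\ge1$ there is a constant $C$ such that any line pulse can be realized by Eq. (1), with error $\epsilon_1\in(0,1)$, in a time at most $CT_0(\ln N)^C\epsilon_1^{-1/p}$. The drive has the form stated in Theorem 1. The error bound holds for all states supported on the ends of links of the pulsed type whose index is in the window.*

We can therefore work with ideal pulses. A *program* is a sequence of them. Its exact inverse is the reversed sequence with all $c_e$ negated.

Fix a matching, and call those of its links that touch the square *active*. Each is a qubit, with $\sigma_z=+1$ on the head. Write $Z(\alpha)=e^{-i\alpha\sigma_z/2}$. Two kinds of operations are available on all active links simultaneously.

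First, one pulse gives a common rotation, by up to $\pi$, about any equatorial axis.

Second, four pulses give $Z(a(u))$ for any function $a$, up to a link-dependent scalar phase. To see this, apply $c_e=-\pi/2$ and then $c_e=(\pi/2)e^{i\gamma(u)}$ on an $x$ matching. Heads are multiplied by $e^{i\gamma(u)}$ and tails by $e^{-i\gamma(u)}$. Doing this on both $x$ matchings gives each site the phase $\alpha(u)=\gamma(u-2)-\gamma(u)$. An active link then undergoes $Z(\alpha_{\rm tail}-\alpha_{\rm head})$ times a scalar. Both relations can be solved recursively in $u$, first for $\alpha$ and then for $\gamma$, so $a(u)$ is arbitrary. In the same way, four $y$ pulses give $Z(b(v))$ for any $b$.

These operations keep the state on the active links, apart from one-step excursions along window links. The support condition of the Lemma is thus met at every pulse.

*Arithmetic with Doppler shifts. —* A *switch* for a Boolean function $f(u,v)$ is a program that acts on each active link as $\sigma_z^{f}$ times a scalar. A function of $u$ alone, or of $v$ alone, has a four-pulse switch. Two more pulses conjugate $\sigma_z^f$ into $\sigma_x^f$ or $\sigma_b^f$, where $\sigma_b=(\sigma_x+\sigma_y)/\sqrt2$.

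Let $\langle A,B\rangle=ABA^{-1}B^{-1}$. Since $(\sigma_x\sigma_b)^2=i\sigma_z$ and $\sigma_xZ(-\alpha)\sigma_x=Z(\alpha)$,

$$\langle\sigma_x^f,\sigma_b^g\rangle=(i\sigma_z)^{fg},\qquad \langle Z(\alpha/2),\sigma_x^f\rangle=Z(f\alpha).\tag{5}$$

All scalar phases cancel in these commutators. The first identity gives a switch for $f\wedge g$, and concatenation gives one for $f\oplus g$. If $W$ denotes the number of pulses plus four, then

$$W(f\oplus g)\le W(f)+W(g),\qquad W(f\wedge g)\le2W(f)+2W(g).$$

We now compare $u$ with an arbitrary integer threshold $\lambda(v)$. Shift $u$ so that $1\le u<2^\ell$ on active links, where $\ell=O(\ln N)$ is a power of two. We may take $0\le\lambda<2^\ell$. Each bit of $u$ is a function of $u$ alone, and each bit of $\lambda$ is a function of $v$ alone. For single bits, the tests "equal" and "greater" therefore obey $W(\mathrm{EQ})\le16$ and $W(\mathrm{GT})\le32$. For longer strings, split the bits into high and low halves:

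$$\mathrm{EQ}=\mathrm{EQ}_{\rm hi}\wedge\mathrm{EQ}_{\rm lo},\qquad \mathrm{GT}=\mathrm{GT}_{\rm hi}\oplus(\mathrm{EQ}_{\rm hi}\wedge\mathrm{GT}_{\rm lo}).$$

Induction gives $W(\mathrm{EQ})\le16\ell^2$ and $W(\mathrm{GT})\le(3\cdot32+2\cdot16)(\ell/2)^2=32\ell^2$. An arbitrary curve $u=\lambda(v)$ is thus drawn with single-link precision by $O(\ln^2N)$ pulses.

Next consider a polynomial of bounded degree in $u$, with coefficients that depend on $v$. Expanding each integer $u^j$ in binary gives

$$\sum_jb_j(v)u^j=\sum_{j,i}2^ib_j(v)\,\mathrm{bit}_i(u^j).$$

Each of the $O(\ell)$ terms is an angle depending on $v$ times a Boolean function of $u$. By the second identity in Eq. (5), a $Z$ rotation by this polynomial takes $O(\ell)$ pulses.

Finally, an angle with $O(k)$ polynomial pieces per line can be written as

$$\alpha(u,v)=\sum_{i=1}^{O(k)}\mathbf 1[u>\lambda_i(v)]\;P_{i,v}(u),\tag{6}$$

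where $P_{i,v}$ is the change of polynomial at the $i$th breakpoint. We apply the second identity once more to each term. This yields exactly $Z(\alpha(u,v))$ on every active link, with no scalar phase, in $O(k\ln^2N)$ pulses.

*Synthesis of the texture. —* Extend $\phi$, $w$ and $\mu$ by zero outside the square, and choose the gauge

$$S(u,v)=\sum_{u'\le u}\phi(u',v),\qquad\theta_x(u,v)=S(u,v),\qquad\theta_y(u,v)=S(u-1,v).\tag{7}$$

In Eq. (3) the two middle terms cancel, leaving $S(u,v)-S(u-1,v)=\phi(u,v)$ as required. Partial sums raise the degree by one and keep the breakpoints. Hence $\theta_x$ and $\theta_y$ have the form (6), as do $w_x$ and $w_y$.

Split $H$ into its four matchings and the potential. On each active link, a matching evolves for a time $\tau$ according to

$$Z(-\theta_e)\,Y\,Z(-2J\tau w_e)\,Y^{-1}Z(\theta_e),\qquad Y=e^{-i\pi\sigma_y/4}.$$

This takes $O(k\ln^2N)$ pulses. On links leaving the square it is the identity, which provides the hard wall.

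For the potential, let $G(u,v)=J\tau\sum_{u'\le u}\mu(u',v)$, which also has the form (6). Apply $Z(-2G(u,v))$ on the $x$ links and $Z(2G(u-1,v))$ on the $y$ links. The two phases that a site receives as a head cancel. The two that it receives as a tail multiply to $e^{-iJ\tau\mu}$.

Each of the five terms has norm at most $J$. For fixed $q$, Suzuki's product formula of order $2q$ approximates $e^{-iHt}$ to within $\epsilon/2$ using $O((1+Jt)^{1+1/2q}\epsilon^{-1/2q})$ exponentials of these terms [13]. The total number of line pulses is therefore

$$P=O\!\left(k\ln^2N\,(1+Jt)^{1+1/2q}\epsilon^{-1/2q}\right).$$

Realize each pulse by the Lemma with $\epsilon_1=\epsilon/2P$. Errors of unitaries add, so the total error is at most $\epsilon$. The duration is $O(T_0(\ln N)^CP^{1+1/p}\epsilon^{-1/p})$. Taking $p$ and $q$ large in terms of $\delta$ gives Eq. (4) and proves Theorem 1. ∎

*Speed limit for gauge textures. —* The dependence on $k$ cannot be improved substantially, even if only populations must be reproduced.

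**Theorem 2.** *Let the drives $(\chi_x,\chi_y)$ belong to a fixed real linear space of dimension $D$ and obey $\int(|\chi_x|+|\chi_y|)\,dt\le A$. The resonances $\nu_e$ may be arbitrary. Let $1\le k\le N-1$, $w=1$, $\mu=0$ and $Jt=1/2$. Suppose that, for every texture with fluxes in $\{0,\pi\}$ and at most $k$ constant pieces per line, some such drive reproduces all moduli $|\langle\mathbf r'|e^{-iHt}|\mathbf r\rangle|$ to within $1/50$. Then*

$$D\ge\frac{k(N-1)}{\log_2(1+80A)}.\tag{8}$$

*Proof.* On each line, choose the first $k$ fluxes freely (all of them, if the line is shorter) and continue the last value. The number of free bits is $(N-1)^2-(N-1-k)^2\ge k(N-1)$.

Any two of these textures differ on some plaquette. Expand the amplitude from its corner $(m,n)$ to $(m+1,n+1)$ in powers of $Jt$. Only even orders $r\ge2$ appear. The second-order term has modulus $1/4$ for flux $0$ and vanishes for flux $\pi$. There are at most $24$ walks of length four, $300$ of length six, and $4^r$ of length $r$. The higher orders therefore total at most

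$$\frac{24}{2^4\,4!}+\frac{300}{2^6\,6!}+\sum_{r=8,10,\dots}\frac{2^r}{r!}<0.08 .$$

The two target moduli differ by at least $0.17-0.08=0.09$. The two physical propagators then differ in norm by at least $0.09-2/50=1/20$.

By Duhamel's formula, this difference is at most $2\int(|\Delta\chi_x|+|\Delta\chi_y|)\,dt$. The drives are thus separated by at least $1/40$ in the $L^1$ norm. Balls of radius $1/80$ around them have disjoint interiors and lie in a ball of radius $A+1/80$. Comparing volumes gives $2^{k(N-1)}\le(1+80A)^D$. ∎

A waveform sampled at a rate $O(N\omega)$ for a time $T$ has $D=O(NT/T_0)$. So does a comb of $O(N)$ tones updated once per period. For a pulse area $A$ polynomial in $N$, Eq. (8) gives

$$T=\Omega\!\left(T_0\,k/\ln N\right).\tag{9}$$

At fixed $Jt$ and $\epsilon$, the drives of Theorem 1 belong to this class. They meet the bound up to a factor $k^\delta\,\mathrm{polylog}\,N$.

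The case $k=N-1$ applies to any scheme in this class that programs all textures in the same time, including link-by-link addressing at an irrational angle [5]. Such a scheme needs $T=\Omega(T_0N/\ln N)$. Theorem 1 is asymptotically faster whenever $k\le N^a$ with $a<1$, and exponentially faster for bounded $k$. For completely general textures it reaches $N^{1+\delta}$ without moving a beam.

*Conclusion and outlook. —* We have shown that degenerate Bragg resonances do not restrict the gauge fields that a two-dimensional MSL can simulate. Every nearest-neighbor Hamiltonian is accessible in the three-beam geometry. The worst-case time is linear in the number of pieces per line, up to subpolynomial factors.

These results are asymptotic, and we report no experiment or numerical simulation. The constants are large. Since $T_0\approx69\,\mu$s for the parameters of Ref. [8], the sequences as written are far longer than the submillisecond evolutions observed there. We have also neglected interactions, spontaneous emission and the momentum width of the condensate. Shortening the sequences by optimal control [6] is a natural next step. A single flux tube is the simplest case, because its phase $S(u,v)$ is a product of a function of $u$ and a function of $v$, and so needs only one commutator.

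## Supplementary Material: proof of the Lemma

The $x$ drive conserves $n$, and each row is a copy of one of two chains, with $u$ even or odd. The $y$ drive conserves $m$, and each column is a copy of one chain labeled by $v$. It suffices to treat these chains for one drive.

Let $F$ be the finite part of the chains formed by the window links and $p+1$ further links at each end. It has $K=O(N)$ links, whose resonances are distinct and differ by multiples of $\omega$. Put $\Lambda=3+\ln K$. Below, *polylog* means at most $C\Lambda^C$, with $C$ depending only on $p$.

**S1. One period.** For $c\in\mathbb C^K$, let $g(c)$ be the propagator over one period of the drive $\chi(t)=T_0^{-1}\sum_{e\in F}c_ee^{-i\nu_et}$. It is the same in every period. Its Dyson series is $g=1+\sum_{r\ge1}g_r$, where

$$g_1=-ih(c),\qquad h(c)=\sum_{e\in F}(c_e\sigma_e^++\mathrm{H.c.}).$$

The term $g_r$ has *range* at most $r$, meaning that it connects sites at most $r$ links apart. We claim that

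$$\|g_r\|\le(2\Lambda\|c\|_\infty)^r,\tag{S1}$$

both on the infinite chains and after deleting any set of links.

Set $T_0=1$. For functions $f(t)=\sum_{j\in\mathbb Z}f_je^{i\pi jt}$ on $[0,1]$, let $\|f\|_*$ be the infimum of $\sum_j|f_j|$ over all such representations. This norm dominates the supremum norm. For $j\ne0$, the function $\int_0^te^{i\pi jt'}dt'$ has norm at most $2/(\pi|j|)$. For $j=0$ it has norm at most $1$, because

$$t=\frac12-\frac4{\pi^2}\sum_{j=1,3,\dots}\frac{\cos\pi jt}{j^2}.$$

A matrix element $\xi(t)$ of $V(t)$ is a sum of $K$ exponentials with distinct frequencies in $2\pi\mathbb Z$ and coefficients bounded by $\|c\|_\infty$. For any $K$ distinct integers of equal parity, the reciprocal moduli of the nonzero ones sum to at most $2\sum_{i=0}^{K-1}(2i+1)^{-1}\le2+\ln K$. Hence

$$\Big\|\int_0^t\xi f\,dt'\Big\|_*\le\Big[1+\frac2\pi(2+\ln K)\Big]\|c\|_\infty\|f\|_*\le\Lambda\|c\|_\infty\|f\|_* .$$

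Iterating, the amplitude of any path of $r$ hops is at most $(\Lambda\|c\|_\infty)^r$. Each of the $2^r$ sequences of hop directions contributes a weighted shift with weights of this size. This proves Eq. (S1).

**S2. Words.** A *word* is a product $\mathcal W(s)=\prod_{i=1}^Lg(s^{j_i}c_i)$, with integers $j_i\ge1$ and $\|c_i\|_\infty\le B$ for some $B\ge1$. It takes $L$ periods. Put $Q=2\Lambda BL$, and call the word *short* if $Q$ is polylog.

By Eq. (S1), the power series of $\mathcal W$ in $s$ is majorized by $(1-2\Lambda Bs)^{-L}$, and hence by $(1-Qs)^{-1}$. The coefficient of $s^r$ therefore has norm at most $Q^r$ in $\mathcal W$ and at most $(2Q)^r$ in $\log\mathcal W$. Both coefficients have range at most $r$.

In S2–S4 we work on $F$ alone. We use two facts.

(a) *Phase cycling* [14]. Multiplying all tones by $e^{i\varphi}$ conjugates a word by $e^{i\varphi\hat n}$, where $\hat n$ is the position along the chain. If $\Gamma$ has range at most $r$, its conjugates for $\varphi=2\pi j/(r+1)$, $j=0,\dots,r$, sum to $(r+1)\,\mathrm{diag}\,\Gamma$.

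(b) *Diagonal terms.* If $\Gamma$ is the coefficient of $s^r$ in $\log\mathcal W$, then

$$\mathrm{diag}\,\Gamma=i\sum_{e\in F}\eta_e\sigma_e^z,\qquad\eta_e\in\mathbb R,\qquad|\eta_e|\le2r(2Q)^r .$$

Indeed, $\Gamma$ is anti-Hermitian. It is traceless on each chain, because $V$ is traceless and so $\det\mathcal W=1$. This gives the representation, with $-i\eta_e$ equal to the sum of the diagonal entries on the tail side of $e$. Now delete link $e$ while keeping the same drive. That sum becomes zero, by the same determinant argument. At most $r$ of its entries change, each by at most $2(2Q)^r$, which proves the bound.

**S3. A diagonal counterterm.** We show that for any real polylog $\eta_e$ there is a short word with

$$\log\mathcal Z(s)=is^2\sum_e\eta_e\sigma_e^z+O(s^3).\tag{S2}$$

By rescaling $s$, we may assume $|\eta_e|\le3$.

Write $\log g(sc)=-ish(c)+s^2R(c)+O(s^3)$, where $R$ is quadratic in $c$ and $c^*$. By (b), $\mathrm{diag}\,R(c)=i\sum_e\beta_e(c)\sigma_e^z$, with $|\beta_e|\le64\Lambda^2$ when $\|c\|_\infty\le1$. Let $M=\lceil256\Lambda^2\rceil$ and $\mathcal G(c)=g(sc/M)^M$. The Baker–Campbell–Hausdorff formula gives

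$$\log\big[\mathcal G(a)\mathcal G(b)\mathcal G(-a)\mathcal G(-b)\big]=s^2\Big\{-[h(a),h(b)]+\frac2M\big(R(a)+R(b)\big)\Big\}+O(s^3).$$

Take $b_e=1$ and $a_e=-ix_e$, with $x\in[-1,1]^K$. The diagonal of $-[h(a),h(b)]$ is then $2i\sum_ex_e\sigma_e^z$. By (a), the product of three phase-cycled copies of this word has logarithm

$$3is^2\sum_e\big(2x_e+\zeta_e(x)\big)\sigma_e^z+O(s^3),\qquad\zeta_e=\frac2M\big(\beta_e(a)+\beta_e(b)\big).$$

Since $|\zeta_e|\le1$, the continuous map $x\mapsto(\eta/3-\zeta(x))/2$ sends the cube $[-1,1]^K$ into itself. It has a fixed point by Brouwer's theorem, and this choice of $x$ gives Eq. (S2).

**S4. Cancelling errors order by order.** Let $h=h(c)$ generate the desired line pulse. For $r=2,\dots,p+1$ we construct short words with

$$\log\mathcal W_r(s)=-ish+s^r\Gamma+O(s^{r+1}),$$

where $\Gamma$ depends on $r$. Start from $\mathcal W_2(s)=g(sc)$.

For odd $r$, use the standard triple product [13],

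$$\mathcal W_{r+1}(s)=\mathcal W_r(as)\,\mathcal W_r(bs)\,\mathcal W_r(as),\qquad a=\frac1{2-2^{1/r}},\quad b=-2^{1/r}a .$$

Since $2a+b=1$ and $2a^r+b^r=0$, the term of order $r$ cancels.

For even $r$, let $\rho=2^{-1/r}$. The word $\mathcal W_r(\rho s)\mathcal W_r(-\rho s)$ has logarithm $s^r\Gamma+O(s^{r+1})$. Append to $\mathcal W_r(s)$ the $r$ copies of this word with tone phases $2\pi j/(r+1)$, $j=1,\dots,r$. By (a), the error of order $r$ becomes $(r+1)\,\mathrm{diag}\,\Gamma$. By (b) and S3, it is cancelled by appending a suitable $\mathcal Z(s^{r/2})$. The remainder of this last word has order $3r/2\ge r+1$.

Each step gives a short word, and the number of steps depends only on $p$.

**S5. Infinite chains.** Let $\mathcal W=\mathcal W_{p+1}$, and let $\Pi$ project onto the ends of the window links. Paths of at most $p$ hops from these sites stay in $F$. On the infinite chains, $\mathcal W(s)\Pi$ and $e^{-ish}\Pi$ therefore agree through order $s^p$. The bounds of S2 hold there too, and $\|h\|\le\pi/2\le Q$. Summing the remaining orders gives

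$$\|(\mathcal W(s)-e^{-ish})\Pi\|\le4(Qs)^{p+1}\qquad\text{for }0<Qs\le\tfrac12 .$$

The ideal evolution commutes with $\Pi$. Repeating $\mathcal W(1/M')$ a total of $M'$ times thus realizes $e^{-ih}\Pi$ with error at most $4Q^{p+1}/M'^{\,p}$. Choose $M'=\lceil4Q^{1+1/p}\epsilon_1^{-1/p}\rceil$. The error is then at most $\epsilon_1$, and the duration $LM'T_0$ is polylog times $T_0\epsilon_1^{-1/p}$. Every tone has amplitude at most $B/(M'T_0)<1/T_0$. This proves the Lemma. ∎
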